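\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\begin{document}
\title{A Short Proof of the Classification of Plane Branches\\ of Multiplicity at Most 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Hefez--Hernandes
classification of plane branches of multiplicity at most four. Both
the existence and the uniqueness of the normal forms come from one
lemma on changes of parameter in $\C[[t]]$. The list of normal forms
is then obtained by sorting exponents modulo the multiplicity.
\end{abstract}

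\section{Introduction}

After partial results of Ebey \cite{E} and Zariski \cite{Z2}, the
plane branches of multiplicity at most four were classified
analytically by Hefez and Hernandes in \cite{HH3}. Their proof rests
on two other papers. One contains the Normal Forms Theorem
\cite{HH2}, proved with the Complete Transversal Theorem of
\cite{BKP} and the tangent spaces to the orbits of two groups of
jets. The other supplies an algorithm for Standard bases of modules
of differentials \cite{HH1}.

Fortuny Ayuso \cite{F} later obtained the existence part of the
Normal Forms Theorem from flows of plane vector fields, by comparing
the Taylor expansions of two flows. Fortuny Ayuso and Rib\'on
\cite{FR} developed this, with the help of blow-ups, into another
solution of the moduli problem. We owe to these two papers the idea
of passing between vector fields and coordinate changes by the
exponential.

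Here the exponential is applied to the parameter alone, and the plane
is never moved. The point is Lemma \ref{key}: as far as the first
altered coefficient of a parametrization is concerned, a derivation
$D$ of $\C[[t]]$ and the operator $\exp D-1$ have the same effect.
This is a consequence of the product rule. Read in one direction it
eliminates terms, and read in the other it shows that the remaining
terms cannot be changed. The values of differentials are then read
off from at most four series. No orbit tangent spaces, blow-ups or
Standard basis algorithm are needed, and the classification (Theorem
\ref{main} and Table (1)) uses only the textbook facts recalled in
the next section.

\section{Preliminaries}

Let $B=\C[[t]]$, let $v$ be the order in $t$, and let
$\theta=t\,d/dt$. The facts in this paragraph can be found in
\cite{H} or \cite{Z2}. In suitable coordinates, a plane branch of
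multiplicity $n>1$ has a parametrization
\[
x=t^n,\qquad y=t^m+\sum_{i>m}a_it^i,\qquad n<m,\quad n\nmid m,
\]
whose exponents have no common factor. Its local ring
$\cO=\C[[x,y]]\subset B$, with maximal ideal $\fm$, is generated by
$1,y,\dots,y^{n-1}$ as a module over $R=\C[[x]]$. It contains $t^cB$,
where $c$ is the conductor of the semigroup
$\Gamma=v(\cO\setminus 0)$. Two branches are (analytically)
{\em equivalent} exactly when an automorphism of $B$ carries one
local ring onto the other. So $\Gamma$ is an invariant, and so are
$c$ and the first two generators $v_0=n$ and $v_1=m$ of $\Gamma$.

Working with formal series loses nothing. The analytic local ring of
a convergent branch contains $t^c\C\{t\}$ and agrees with $\cO$
modulo $t^c$. Hence a formal equivalence $\rho$ between convergent
branches becomes a convergent one when $\rho(t)$ is truncated
modulo $t^c$.

Since $n<m$ and $n\nmid m$, for $F\in\C[[X,Y]]$
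\begin{equation}\label{coef}
\text{the coefficients of $t^n$ and $t^m$ in $F(x,y)$ are $F_X(0)$
and $F_Y(0)$.}
\end{equation}
Thus the elements of $\cO$ of order greater than $m$ lie in $\fm^2$
and, by the inverse function theorem, any two elements of $\cO$ of
orders $n$ and $m$ generate $\cO$. In particular, deleting from $y$
the terms $a_it^i$ with $i\geq c$, $i>m$, does not change $\cO$.

Writing differentials as multiples of $dt/t$, we put
\[
\Omega=\cO\,\theta x+\cO\,\theta y,\qquad
\Lambda=v(\Omega\setminus 0).
\]
The set $\Lambda$ of values of differentials is an invariant. Indeed,
$\Omega$ is the $\cO$-module generated by $\theta(\cO)$, and a change
of parameter multiplies $\theta$ by a unit of $B$. To compute it we
use the following remark, which goes back to Ap\'ery \cite{A}.

\begin{lem}\label{apery}
Let $e_1,\dots,e_n\in B$ have pairwise incongruent orders modulo $n$.
Then the set of values of $M=\sum Re_i$ is $\bigcup(v(e_i)+n\N)$, and
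$M$ contains every series of order greater than $\max v(e_i)-n$.
\end{lem}

\begin{proof}
The nonzero summands of $\sum f_i(x)e_i$ have distinct orders, which
gives the set of values. This set contains all integers greater than
$\max v(e_i)-n$, so a series of such an order is written in $M$ by
cancelling its leading terms one after another.
\end{proof}

Finally, call an automorphism $\rho$ of $B$ {\em strict} if
$\rho(t)\equiv t \bmod t^2$. The usual series
\[
\rho=\exp D=\sum_{i\geq0}\frac{D^i}{i!},\qquad
D=\log\rho=\sum_{i\geq1}\frac{(-1)^{i-1}}{i}(\rho-1)^i
\]
give a bijection between the strict automorphisms and the derivations
$D=\varepsilon\theta$ with $\varepsilon\in tB$ (see \cite[\S3]{IY}).
They converge because $D$ and $\rho-1$ raise orders.

\section{Normal Forms}

In this section the multiplicity $n>1$ is arbitrary.

\begin{lem}\label{key}
Let $\rho=\exp D$ be strict, $k>m$ and $a\in\C$. If one of the two
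operators $\Delta=D$ and $\Delta=\rho-1$ satisfies
\begin{equation}\label{move}
\Delta x\in\cO+t^kB,\qquad \Delta y\in at^k+\cO+t^{k+1}B,
\end{equation}
then so does the other.
\end{lem}

\begin{proof}
Let $\Delta$ be the operator that satisfies \eqref{move}, and put
\[
\fn=\fm+t^kB,\qquad V=\fn^2+t^{k+1}B=\fm^2+t^{k+1}B .
\]
The operator $\Delta$ raises orders, and $\Delta(fg)$ is
$f\Delta g+g\Delta f$ or $f\Delta g+g\Delta f+\Delta f\Delta g$.
As $\Delta x,\Delta y\in\fn$, this rule gives $\Delta\fn\subset\fn$,
and then $\Delta V\subset V$. The series
$\Delta y-at^k\in\cO+t^{k+1}B$ has order greater than $m$, so it lies
in $V$. Also $\Delta t^k\in V$. Therefore $\Delta^ix\in\fn$ and
$\Delta^iy\in V\subset\cO+t^{k+1}B$ for all $i\geq2$. The other
operator has the form $\Delta+\sum_{i\geq2}c_i\Delta^i$ with
$c_i\in\C$, so it satisfies \eqref{move} too.
\end{proof}

Call an integer $k>m$ {\em removable} for $(x,y)$ if
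$v(P\theta y-Q\theta x)=k+n$ for some $P,Q\in\cO$ with $v(P)>n$
(we allow $P=0$).

\begin{prop}\label{elim}
Let $k>m$ and $a\in\C^*$. Then $k$ is removable if and only if, for
some $y'\equiv y-at^k \bmod t^{k+1}$, a strict automorphism carries
$\C[[x,y']]$ onto $\cO$.
\end{prop}

\begin{proof}
Let $\rho$ be such an automorphism. As $\rho x,\rho y'\in\cO$, the
operator $\rho-1$ satisfies \eqref{move}, and hence so does
$D=\log\rho$. Choose $P,Q\in\cO$ with $Dx\equiv P\bmod t^k$ and
$Dy\equiv Q+at^k \bmod t^{k+1}$. Then $v(P)>n$, and the identity
$Dx\cdot\theta y=Dy\cdot\theta x$ gives, since $m>n$,
\begin{equation}\label{form}
P\theta y-Q\theta x\equiv nat^{k+n}\mod t^{k+n+1}.
\end{equation}
So $k$ is removable.

Conversely, let $k$ be removable, and multiply $P$ and $Q$ by a
constant so that \eqref{form} holds. The derivation
$D=(P/\theta x)\theta$ has $P/\theta x\in tB$ and satisfies
\eqref{move}. Hence so does $\rho-1$, where $\rho=\exp D$. This means
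that there are $x_1,y_1\in\cO$ with
\[
\rho^{-1}x_1\equiv x \bmod t^k,\qquad
\rho^{-1}y_1\equiv y-at^k \bmod t^{k+1}.
\]
They have orders $n$ and $m$, so they generate $\cO$. Taking an
$n$-th root, write $\rho^{-1}x_1=\sigma x$, where $\sigma$ is an
automorphism with $\sigma(t)\equiv t\bmod t^{k-n+1}$. Then
$y'=\sigma^{-1}\rho^{-1}y_1$ differs from $\rho^{-1}y_1$ only in
orders at least $m+k-n>k$, and the strict automorphism $\rho\sigma$
sends $x,y'$ to $x_1,y_1$.
\end{proof}

The next lemma identifies the removable integers. It plays the role
of Zariski's elimination criteria \cite{Z1,Z2} and of
\cite[Proposition 4.2]{HH2}; see also the last section of \cite{F}.

\begin{lem}\label{rem}
{\rm (i)} Every $k>m$ with $k+n\in\langle n,m\rangle$ is removable.

{\rm (ii)} Suppose that
\begin{equation}\label{zar}
y=t^m+t^\lambda+\sum_{i>\lambda}a_it^i,\qquad
\lambda>m,\quad \lambda+n\notin\langle n,m\rangle .
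\end{equation}
Then $\lambda$ is not removable, and $k>\lambda$ is removable if and
only if $k+n\in\Lambda$.
\end{lem}

\begin{proof}
(i) If $k+n=in+jm$, use $\theta(x^iy^j)$. Here $P=jx^iy^{j-1}$ is
zero or has order $k+n-m>n$.

(ii) Let $\xi=P\theta y-Q\theta x$ have order at least $\lambda+n$,
where $P=F(x,y)$ and $Q=G(x,y)$. By \eqref{coef}, $Q\theta x=nxQ$ has
no term in $t^m$, so $F(0)=0$. With $\alpha=F_X(0)$ and
$\beta=G_Y(0)$ we get
\[
\xi\equiv mt^mF(t^n,t^m)-nt^nG(t^n,t^m)
+(\lambda\alpha-n\beta)t^{\lambda+n}\mod t^{\lambda+n+1}.
\]
The coefficient of $t^{m+n}$ gives $m\alpha=n\beta$. The first two
summands have all their exponents in $\langle n,m\rangle$, so the
coefficient of $t^{\lambda+n}$ is $(\lambda-m)\alpha$. Thus
$v(\xi)>\lambda+n$ if and only if $\alpha=0$, that is, if and only if
$v(P)>n$. Both assertions follow.
\end{proof}

A parametrization is a {\em normal form} if $y=t^m$, or if $y$ is as
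in \eqref{zar} and $a_i=0$ for every $i>\lambda$ with
$i+n\in\Lambda$. We can now prove the Normal Forms Theorem of
\cite{HH2}.

\begin{thm}\label{nft}
Every singular branch is equivalent to a normal form. Two normal
forms $(t^n,y)$ and $(t^n,y')$ are equivalent if and only if
$y'(t)=r^{-m}y(rt)$ for some $r\in\C^*$.
\end{thm}

\begin{proof}
As long as the second exponent $k$ of $y$ has
$k+n\in\langle n,m\rangle$, remove that term by Lemma \ref{rem}(i)
and Proposition \ref{elim}. If no exponent between $m$ and $c$
survives, the branch is equivalent to $(t^n,t^m)$. Otherwise a
substitution $y\mapsto r^{-m}y(rt)$ leads to \eqref{zar}. By Lemma
\ref{rem}(ii) and the invariance of $\Lambda$, we can then remove, in
increasing order, the terms $a_kt^k$ with $\lambda<k<c$ and
$k+n\in\Lambda$. Deleting the terms of order at least $c$ leaves a
normal form.

The stated condition is clearly sufficient for equivalence.
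Conversely, let $y,y'$ be equivalent normal forms, not both monomial.
By symmetry assume $\lambda\leq\lambda'$, where $\lambda'=\infty$ if
$y'=t^m$. Every automorphism of $B$ is a substitution $t\mapsto rt$
followed by a strict one. So, for some $y''=r^{-m}y'(rt)$, a strict
automorphism carries $\C[[x,y'']]$ onto $\cO$. Suppose $y''\neq y$.
By Proposition \ref{elim}, $k=v(y-y'')\geq\lambda$ is removable, so
$k>\lambda$ and $k+n\in\Lambda$. The inequality forces
$\lambda'=\lambda$. But then neither $y$ nor $y''$ has a term in
$t^k$, a contradiction.
\end{proof}

\section{Multiplicities One, Two and Three}

It remains to list the normal forms. Smooth branches have $\cO=B$ and
form a single class. If $\gcd(n,m)=1$, Lemma \ref{apery} applied to
$1,y,\dots,y^{n-1}$ gives $\Gamma=\langle n,m\rangle$ and
$c=(n-1)(m-1)$. If moreover $y=t^m$, then $\Omega=\fm$ and
$\Lambda\setminus\Gamma=\emptyset$.

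From now on $y$ is as in \eqref{zar}, so that
$\lambda\not\equiv0,m \bmod n$. The elements
\[
x,\qquad \theta y,\qquad \omega=x\theta y-mxy
\]
of $\Omega$ have the pairwise incongruent orders $n$, $m$,
$\lambda+n$. Multiplying them by powers of $x$, we see that
\begin{equation}\label{three}
\text{a normal form has no exponent $i>\lambda$ congruent to $0$, $m$
or $\lambda$ modulo $n$.}
\end{equation}
Since $\cO=R+\cO y$ and $mxy=x\theta y-\omega$, we have
$\Omega=Rx+\cO\theta y+\cO\omega$. For any $z\in y^2+R$ we also have
$\cO=R+Ry+\cO z$, and therefore
\begin{equation}\label{gen}
\Omega=Rx+R\,\theta y+R\,\omega+R\,y\theta y
+\cO\,y\omega+\cO\,z\theta y .
\end{equation}

For $n=2$ there is no room for three residue classes, so the only
normal form is $(t^2,t^m)$.

For $n=3$, the conditions on $\lambda$ say that $\lambda=2m-3j$ with
$2\leq j\leq[m/3]$, and by \eqref{three} the normal form is
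$y=t^m+t^\lambda$. Take $z=y^2$. The last three summands of
\eqref{gen} consist of series of order at least $2m>\lambda+3$, so by
Lemma \ref{apery} they lie in $Rx+R\theta y+R\omega$. Hence
\[
\Lambda=\{3,m,\lambda+3\}+3\N,\qquad
\Lambda\setminus\Gamma=\{2m-3s;\ 1\leq s\leq j-1\}.
\]

\section{Multiplicity Four}

Put $q=[m/4]$. By \eqref{three} it is enough to consider
\[
y=t^m+t^\lambda+h,
\]
where the exponents of $h$ exceed $\lambda$ and lie in the one class
modulo $4$ that contains none of $0,m,\lambda$. For every such $y$ we
shall choose $z\in y^2+R$, and $e\in\Omega$ of order $\nu$ in that
class, so that
\begin{equation}\label{test}
y\theta y\in M:=Rx+R\,\theta y+R\,\omega+Re,\qquad
\max(\lambda+4,\nu)\leq m+\min(\lambda+4,v(z)).
\end{equation}
By Lemma \ref{apery}, the inequality puts the last two summands of
\eqref{gen} in $M$. So $\Omega=M$ and
\[
\Lambda=\{4,m,\lambda+4,\nu\}+4\N .
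\]
Consequently {\em $y$ is a normal form if and only if all exponents
of $h$ are at most $\nu-8$.}

\medskip
\noindent{\bf Case a)} $m$ is odd and $\lambda\equiv3m\bmod 4$.

Here $\lambda=3m-4j$ with $2\leq j\leq[m/2]$. Take $z=y^2$ and
$e=y\theta y$. Then $\nu=2m$ and \eqref{test} holds. The exponents
allowed in $h$ are $2m-4s$ with $2\leq s\leq j-q-1$, and
\[
\Lambda\setminus\Gamma=\{3m-4s;\ 1\leq s\leq j-1\}.
\]

\noindent{\bf Case b)} $m$ is odd and $\lambda\equiv2m\bmod 4$.

Here $\lambda=2m-4j$ with $2\leq j\leq q$, and the exponents of $h$
are congruent to $m+\lambda=3m-4j$. Take $z=y^2$ and, as in
\cite{HH3}, consider $\eta=mx^{j-1}\omega-(\lambda-m)y\theta y$. We
have
\[
x^{j-1}\omega=(\lambda-m)t^{2m}+x^j(\theta-m)h,\qquad
y\theta y\equiv mt^{2m}+(m+\lambda)t^{m+\lambda}
\bmod t^{m+\lambda+1}.
\]
Since $3m-8j=2\lambda-m$, it follows that
\[
\eta\equiv mx^j(\theta-m)h^*\bmod t^{m+\lambda+1},
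\qquad\text{where}\quad h^*=h-\kappa t^{3m-8j},\quad
\kappa=\frac{3m-4j}{2m}.
\]
The exponents of $h^*$ exceed $\lambda$, so $\theta-m$ does not
change its order. If $v(h^*)+4j\leq m+\lambda$, take $e=\eta$.
Otherwise take $e=y\omega$, of order $m+\lambda+4$; then
$v(\eta)>m+\lambda$, so $\eta\in M$ by Lemma \ref{apery}. In both
cases $\eta\in M$, whence $y\theta y\in M$, and
\[
\nu=\min\bigl(v(h^*)+4j,\ m+\lambda+4\bigr).
\]
As $\lambda+4<2m=v(z)$, condition \eqref{test} holds. Since
$2m<\nu\leq m+\lambda+4$, we can write $\nu=3m-4\ell$ with
$j-1\leq\ell\leq q$, and
\[
\Lambda\setminus\Gamma=\{2m-4s;\ 1\leq s\leq j-1\}\cup
\{3m-4s;\ 1\leq s\leq\ell\}.
\]
By the formula for $\nu$, the normal forms with a given $\ell$ are
those with
\[
h=\sum_{s=\ell+2}^{\ell+j}a_{3m-4s}t^{3m-4s}
\quad\text{and}\quad
\begin{cases}
a_{3m-4(\ell+j)}\neq0 &\text{if } \ell>j,\\
a_{3m-8j}\neq\kappa &\text{if } \ell=j,
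\end{cases}
\]
or, if $\ell=j-1$, those where $h$ is $\kappa t^{3m-8j}$ plus the
same sum, with arbitrary coefficients.

\medskip
\noindent{\bf Case c)} $m$ is even.

Here $m\equiv2\bmod4$, and $\lambda$ is any odd integer greater than
$m$. Take $z=y^2-x^{m/2}$, of order $v_2=m+\lambda$. The elements
$1,y,z,yz$ generate $\cO$ over $R$, so Lemma \ref{apery} gives
$\Gamma=\langle4,m,v_2\rangle$ and $c=v_2+m-3$. Take
$e=\theta z=2y\theta y-2mx^{m/2}$. Then $\nu=v_2$ and \eqref{test}
holds. The exponents allowed in $h$ are $v_2-4s$ with
$2\leq s\leq q$, and
\[
\Lambda\setminus\Gamma=\{v_2+m-4s;\ 1\leq s\leq \tfrac m2-1\}.
\]

We have shown that the singular members of Table (1) are exactly the
normal forms with $n\leq4$, and that each has the sets $\Gamma$ and
$\Lambda$ listed there. In every non-monomial case
$\lambda=\min(\Lambda\setminus\Gamma)-n$, so $\lambda$ is Zariski's
invariant. A {\em family} is a row of the table with its integer
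parameters fixed. Different families have different pairs
$(\Gamma,\Lambda)$, and so Theorem \ref{nft} gives the main theorem
of \cite{HH3}.

\begin{thm}\label{main}
Each plane branch of multiplicity at most $4$ is equivalent to a
member of exactly one family of Table {\rm(1)}, and has the
invariants $\Gamma$ and $\Lambda$ of that family. Two members of a
non-monomial family, in which $t^i$ has coefficients $a_i$ and $a'_i$
respectively, are equivalent if and only if some $r\in\C^*$ satisfies
$r^{\lambda-m}=1$ and $a'_i=r^{i-m}a_i$ for every $i>\lambda$.
\end{thm}

\section{An Example and Some Remarks}

For $\Gamma=\langle4,9\rangle$, the monomial form and Case a) give
$y=t^9$ and $y=t^9+t^\lambda$ with $\lambda=11,15,19$. Case b) has
$j=2$ and $\kappa=19/18$, and gives
\[
y=t^9+t^{10}+at^{11}\quad(a\neq\tfrac{19}{18}),\qquad
y=t^9+t^{10}+\tfrac{19}{18}t^{11}+at^{15}\quad(a\in\C).
\]
Since $\lambda-m=1$ in these two families, no two of the listed
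branches are equivalent.

Our table has the same families as that of \cite{HH3}, with the three
singular monomial rows merged. We index each coefficient by its
exponent, which is the indexing required in the relation
$a_i'=r^{i-m}a_i$. The parameter $k$ of \cite{HH3} is $q+1-\ell$.

The last column gives the Tjurina number $\tau$, which plays no part
in the proof. It follows by counting from the classical formula
$\tau=c-\sharp(\Lambda\setminus\Gamma)$ (see \cite{Z1} and
\cite[Remark 4.8]{HH1}). In the row with $\ell>j$ the count gives
$3(m-1)+k-q-j$. The summand $-j$ is missing from this entry in the
2007 arXiv text of \cite{HH3}. For instance,
$(t^4,t^{13}+t^{18}+t^{19})$ has $c=36$ and
$\Lambda\setminus\Gamma=\{22,27,31,35\}$, so $\tau=32$.

\begin{center}
{\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|l|c|}
\hline
$\Gamma$ & {\bf Normal Form} $(x=t^n)$ & $\Lambda\setminus\Gamma$ & $\tau$\\
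\hline
$\langle1\rangle$ & $y=t$ & $\emptyset$ & $0$\\
\hline
$\langle n,m\rangle$ & $y=t^m$, \quad $n=2,3,4$ & $\emptyset$ & $(n-1)(m-1)$\\
\hline
$\langle3,m\rangle$ & $y=t^m+t^{2m-3j}$, \quad $2\leq j\leq[m/3]$
 & $2m-3s,\ 1\leq s<j$ & $2m-j-1$\\
\hline
 & $y=t^m+t^{3m-4j}+\sum_{s=2}^{j-q-1}a_{2m-4s}t^{2m-4s}$
 & $3m-4s,\ 1\leq s<j$ & $3m-j-2$\\
 & \quad $2\leq j\leq[m/2]$ & & \\
\cline{2-4}
 & $y=t^m+t^{2m-4j}+\sum_{s=\ell+2}^{\ell+j}a_{3m-4s}t^{3m-4s}$
 & $2m-4s,\ 1\leq s<j$ & $3m-j-\ell-2$\\
 & \quad $2\leq j<\ell\leq q$, \ $a_{3m-4(\ell+j)}\neq0$
 & $3m-4s,\ 1\leq s\leq\ell$ & \\
\cline{2-4}
$\langle4,m\rangle$
 & $y=t^m+t^{2m-4j}+\sum_{s=j+2}^{2j}a_{3m-4s}t^{3m-4s}$
 & $2m-4s,\ 1\leq s<j$ & $3m-2j-2$\\
 & \quad $2\leq j\leq q$, \ $a_{3m-8j}\neq\frac{3m-4j}{2m}$
 & $3m-4s,\ 1\leq s\leq j$ & \\
\cline{2-4}
 & $y=t^m+t^{2m-4j}+\frac{3m-4j}{2m}t^{3m-8j}$
 & $2m-4s,\ 1\leq s<j$ & $3m-2j-1$\\
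 & \qquad ${}+\sum_{s=j+1}^{2j-1}a_{3m-4s}t^{3m-4s}$, \quad $2\leq j\leq q$
 & $3m-4s,\ 1\leq s<j$ & \\
\hline
$\langle4,m,v_2\rangle$
 & $y=t^m+t^{v_2-m}+\sum_{s=2}^{q}a_{v_2-4s}t^{v_2-4s}$
 & $v_2+m-4s,$ & $v_2+\frac m2-2$\\
 & \quad $m\equiv2\bmod4$, \ $v_2>2m$ odd & $1\leq s<\frac m2$ & \\
\hline
\end{tabular}}

\vspace{3mm}
{\bf Table (1):} The families of multiplicity $n\leq4$. Here
$m=v_1>n$, $q=[m/4]$,\\ and $\gcd(n,m)=1$ except in the last row.
\end{center}

\begin{thebibliography}{HH3}

\bibitem[A]{A} R. Ap\'ery, {\em Sur les branches superlin\'eaires des
courbes alg\'ebriques}, C. R. Acad. Sci. Paris 222 (1946),
1198--1200.

\bibitem[BKP]{BKP} J. W. Bruce, N. P. Kirk and A. A. du Plessis,
{\em Complete transversals and the classification of singularities},
Nonlinearity 10 (1997), 253--275.

\bibitem[E]{E} S. Ebey, {\em The classification of singular points of
algebraic curves}, Trans. Amer. Math. Soc. 118 (1965), 454--471.

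\bibitem[F]{F} P. Fortuny Ayuso, {\em Vector flows and the analytic
moduli of singular plane branches}, arXiv:1704.05265.

\bibitem[FR]{FR} P. Fortuny Ayuso and J. Rib\'on, {\em Analytic
moduli of plane branches and holomorphic flows}, arXiv:1706.08572.

\bibitem[H]{H} A. Hefez, {\em Irreducible plane curve singularities},
in: Real and Complex Singularities, Lecture Notes in Pure and Appl.
Math. 232, Dekker, 2003, 1--120.

\bibitem[HH1]{HH1} A. Hefez and M. E. Hernandes, {\em Standard bases
for local rings of branches and their modules of differentials},
J. Symbolic Comput. 42 (2007), 178--191.

\bibitem[HH2]{HH2} A. Hefez and M. E. Hernandes, {\em The analytic
classification of plane branches}, Bull. London Math. Soc. 43 (2011),
289--298. Numbering as in arXiv:0707.4502.

\bibitem[HH3]{HH3} A. Hefez and M. E. Hernandes, {\em Analytic
classification of plane branches up to multiplicity 4},
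arXiv:0707.4525.

\bibitem[IY]{IY} Yu. Ilyashenko and S. Yakovenko, {\em Lectures on
Analytic Differential Equations}, Graduate Studies in Mathematics 86,
Amer. Math. Soc., 2008.

\bibitem[Z1]{Z1} O. Zariski, {\em Characterization of plane algebroid
curves whose module of differentials has maximum torsion}, Proc. Nat.
Acad. Sci. USA 56 (1966), 781--786.

\bibitem[Z2]{Z2} O. Zariski, {\em The Moduli Problem for Plane
Branches}, University Lecture Series 39, Amer. Math. Soc., 2006.

\end{thebibliography}
\end{document}
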